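\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathsf H}
\newcommand{\fm}{\mathfrak m}
\newcommand{\CC}{\mathbb C}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\tr}{tr}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Ramond-Ramond Field Transformation\\[1mm] to All Orders in $\alpha'$}

\bigskip\bigskip

{\large\bf Abstract}
\end{center}
We show that the spinor transformation law of the Ramond-Ramond potentials
under T-duality needs no higher derivative corrections. We consider type II
theories on a $d$-torus, $d\le7$, with arbitrary consistent local corrections
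starting at order $\alpha'^3$, and construct a canonical choice of field
variables. If an element of $O(d,d)$ is realized by any local transformation
of the field strengths, then in these variables it acts by the two-derivative
rule, up to gauge transformations and diffeomorphisms. This holds to all orders
in derivatives and in the fields, and the same variables serve for all group
elements. We give a formula for the first correction to the rule in other
variables, and an example in which a correction of lower order deforms the
spinor law in a way that cannot be removed.

\section{Introduction}

At the two-derivative level, T-duality is understood for all bosonic fields of
type II supergravity. The Neveu-Schwarz (NS) fields obey the rules of
\cite{buscher,ms}, and the rule for the Ramond-Ramond (RR) fields on a circle
is due to Bergshoeff, Hull and Ort\'\i n \cite{bho}. On a torus, combinations
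of the RR potentials and the NS two-form are spinors of $SO(d,d)$
\cite{bmz,fot,hassan}. Gong \cite{gong} wrote them as Majorana spinors of the
full group $O(d,d)$, which exchanges type IIA and type IIB, and obtained
solution generating rules. The spinor law was later built into double field
theory and generalized geometry \cite{hkz}.

Much less is known beyond two derivatives. Sen argued from string field theory
that the continuous symmetry survives to all orders in $\alpha'$ \cite{sen}.
This does not tell us how it acts on fields with ordinary gauge
transformations, and in the usual variables the rules are corrected \cite{km}.
One would like to remove these corrections by a field redefinition. For purely
time dependent NS backgrounds this has been done at orders $\alpha'$
\cite{meissner} and $\alpha'^3$ \cite{chm}, and it is assumed at all orders in
\cite{hz}. It is not always possible. Eloy, Hohm and Samtleben found that in
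the bosonic and heterotic strings the two-form must acquire a Green-Schwarz
transformation at order $\alpha'$ \cite{ehs}. For type II strings, the NS
redefinitions at order $\alpha'^3$ are studied in \cite{hkw}. The complete
bosonic tree level actions at this order were recently computed in \cite{hilw}
and shown to be T-dual on a circle. That test is made on two-derivative
solutions, so it does not probe the corrections to the rule. We know of no
earlier proof that the RR spinor law can be kept to all orders.

In this paper we give such a proof for $d\le7$. We bring every corrected theory
to a canonical form by a local redefinition of its potentials. We then show
that a local duality between two canonical forms has no corrections. The
duality is only assumed to act on gauge invariant fields, and different
dualities are not assumed to form a group. The coefficients of the corrections
are arbitrary functions of the moduli. The result therefore applies both to
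$O(d,d,R)$ at tree level and to $O(d,d,Z)$ for local equations that include
loop and instanton terms.

The canonical form is modelled on the Poincar\'e-Dulac normal form of a vector
field, in the symmetric version of \cite{elphick}. Its uniqueness rests on two
statements about free fields. The first is closely related to the invariant
characteristic cohomology of $p$-forms \cite{hks}, and the second to the
absence of generalized symmetries of the Einstein equations \cite{at}. We prove
both in the form needed here.

We use the mixed RR potentials $D$ of \cite{fot,gong}, for which the ten
dimensional field strength is $F=e^{-B_2}\wedge dD$. The coordinates are
$x^\mu$ in $n=10-d\ge3$ dimensions and $y^m$ on the torus, which is spacelike
until Section 5. All potentials are independent of $y$. The fermions and the
Romans mass are zero. Derivative expansions are formal series.

\section{Type IIA and Type IIB Reduction with Higher Derivatives}

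The NS fields reduce to the Einstein frame metric $g$, a dilaton $\phi$,
vectors $\cA^r$ with $r=1,\dots,2d$, a two-form $B$, and a symmetric $O(d,d)$
matrix $M$ parametrized by $G_{mn}$ and $B_{mn}$ \cite{ms}. The part of $D$
with $p$ legs along spacetime is
\[
D_{(p)}=\frac1{p!}\,dx^{\mu_1}\wedge\dots\wedge dx^{\mu_p}\wedge
\chi_{\mu_1\dots\mu_p},
\]
where each $\chi$ is a polynomial in the $dy^m$. For $v=(v^m,v_m)$ put
\[
\Gamma(v)=v^r\Gamma_r=v^m\iota_m+v_m\,dy^m\wedge,\qquad
\{\Gamma_r,\Gamma_s\}=J_{rs},
\]
where $J$ is the $O(d,d)$ metric, used to lower indices. An element $S$ of the
double cover $Pin(d,d)$ determines $\Omega\in O(d,d)$ by
$S\Gamma(v)S^{-1}=\Gamma(\Omega v)$. The two-derivative rule is
\begin{equation}\label{rule}
\chi_{\mu_1\dots\mu_p}\to S\chi_{\mu_1\dots\mu_p},\qquad
M\to\Omega M\Omega^T,\qquad \cA\to\Omega\cA,
\end{equation}
with $g$, $\phi$ and $B$ fixed. We denote its action on any object by $S\cdot$.

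With $U=\exp(\cA^r\Gamma_r+B)$, the field strengths are
\begin{equation}
\cF=d\cA,\qquad H=dB-\tfrac12\cA^r\wedge\cF_r,\qquad \cG=U^{-1}dD .
\end{equation}
Put $\mathcal D=U^{-1}\circ d\circ U=d+\cF^r\Gamma_r+H$. The Bianchi
identities are
\begin{equation}\label{bianchi}
d\cF=0,\qquad dH=-\tfrac12\cF^r\wedge\cF_r,\qquad \mathcal D\cG=0 .
\end{equation}
Self-duality relates $\cG_{(j)}$ to $\cG_{(n-j)}$. We keep the potentials
$D_{(p)}$ with $p\le q$, where $q$ is any fixed integer with
\[
\lfloor n/2\rfloor-1\le q\le n-2 .
\]
If both $\cG_{(j)}$ and $\cG_{(n-j)}$ are kept, their field equation is the
duality relation. Otherwise it is of Maxwell type. For $n=3$ the two-form does
not propagate, and we omit it and set $H=0$.

We write all the two-derivative field equations as $E=0$. They come in four
versions, namely IIA or IIB with either sign in the duality relation. The rule
(\ref{rule}) permutes the versions and acts linearly on $E$
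\cite{fot,hassan,gong,hkz}. We work with field equations, so self-dual fields
need no special treatment.

\paragraph{Corrected theories.}
Let $z=(\phi,G_{mn},B_{mn},D_{(0)})$ be the scalars, and note that
$\cG_{(1)}=dD_{(0)}$. The gauge invariant fields are
\[
\Psi=(g,z,f),\qquad f=(\cF,H,\cG_{(2)},\dots,\cG_{(q+1)}).
\]
A \emph{covariant tensor} is built polynomially, using the metric and the
volume form, from $dz$, $f$, the Riemann tensor and their covariant
derivatives. Its coefficients are smooth functions of $z$. Its \emph{weight} is
the number of derivatives: one for $dz$, $f$ and $\nabla$, and two for the
Riemann tensor. A correction to a quantity has \emph{order} $w$ if its weight
exceeds that of the quantity by $w$. Thus $\alpha'^3$ corresponds to $w=6$.

A \emph{corrected theory} is obtained by adding covariant terms of positive
order to one version of $E$. Let $I$ be the set of consequences of its
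equations. These are formed by differentiation, multiplication by covariant
tensors, contraction, and sums, including series of increasing weight. Let
$I_0$ be the same set for $E=0$. We always require \emph{consistency}: the
lowest weight term of every element of $I$ lies in $I_0$. This says that the
corrections impose no new condition on two-derivative solutions, as is needed
to solve the equations perturbatively.

A \emph{redefinition} shifts $g$ by $h$, shifts the NS scalars, and replaces
\begin{equation}\label{redef}
U\to Ue^{u},\qquad u=a^r\Gamma_r+b,\qquad D\to D+Uc .
\end{equation}
Here the shifts, the one-forms $a^r$, the two-form $b$ and the forms $c_{(p)}$
are series of covariant tensors of positive weight. The field strengths become
\begin{equation}\label{redeff}
\cF+da,\qquad H+db-a^r\wedge(\cF_r+\tfrac12da_r),\qquad
e^{-u}(\cG+\mathcal Dc).
\end{equation}
Redefinitions can be composed, and inverted order by order. They preserve the
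gauge transformations and the Bianchi identities. They also preserve lowest
weight terms, and hence consistency.

A \emph{local duality} with leading term $S$, from a theory $\mathcal T$ to a
theory $\mathcal T'$, is a substitution
\begin{equation}\label{duality}
\Psi'=S\cdot(\Psi+\Delta),\qquad \Delta=\sum_{w\ge1}\Delta_w ,
\end{equation}
with $\Delta_w$ covariant of order $w$, such that the Bianchi identities and
the equations of $\mathcal T'$ for $\Psi'$ are consequences of the equations of
$\mathcal T$. No transformation of the form potentials is assumed.

\paragraph{Independent tensors.}
Linearize $E=0$ about flat space with constant scalars. The result is a set of
free massless scalars, forms and a graviton. Their gauge invariant derivatives
at a point, modulo the free equations, span a space $V=\bigoplus_{e\ge1}V_e$
graded by weight. Each independent field contributes the traceless Lorentz
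tensors with the following Young diagrams, written as row lengths:
\begin{equation}\label{letters}
\begin{array}{lll}
\text{scalar:}&(e),&e\ge1,\\
p\text{-form potential:}&(e,1^p),&e\ge1,\\
\text{graviton }(n\ge4):&(e,2),&e\ge2.
\end{array}
\end{equation}
Dual forms are counted once, and self-duality is imposed where it applies.
Following \cite{ehs}, we call the corresponding projections of covariant
derivatives in the nonlinear theory \emph{letters}. We use the invariant
connection and projectors of the coset space, so that (\ref{rule}) acts
linearly on the letters.

We recall why every covariant tensor equals a unique polynomial in the letters
modulo $I_0$. Commutators, Bianchi identities and field equations reduce any
derivative to letters plus products of tensors of lower weight. This gives
existence by induction. Next, a formal power series solution of the free
equations, at any constant $z$, can be continued order by order in its
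amplitude. Indeed, the Noether identities make the sources of the Einstein and
Maxwell equations conserved, and the wave equations and duality relations are
solvable for any source. In a relation among letters, the part with the fewest
letters must therefore vanish on all free solutions. So it is zero, which gives
uniqueness.

Every homogeneous element of $I_0$ is the lowest term of an element of $I$.
Hence each covariant tensor also equals a series in the letters modulo $I$, and
this series is unique by consistency. Applying this to $E$, we write the
corrected equations uniquely as
\begin{equation}\label{theta}
E=\Theta,\qquad \Theta=\sum_w\Theta_w,\qquad \Theta_w=\sum_k\Theta_{w,k},
\end{equation}
where $\Theta_{w,k}$ has order $w$ and contains $k$ letters. The sum over $k$
is finite. The rule (\ref{rule}) carries this theory to the one with correction
$S\cdot\Theta$.

Let $\partial_a$ be the derivative of the free theory on $V$. Extend it to
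polynomials by the Leibniz rule, with the coefficients held constant. For a
polynomial $Y$ with $k$ letters,
\begin{equation}\label{nabla}
\nabla_aY=\partial_aY+(\text{terms with more than $k$ letters})\pmod{I_0}.
\end{equation}
This reduces our problem to statements about free fields.

\section{Free Field Identities}

In this section $z$ is fixed, $d=dx^a\partial_a$ and
$\Box=\partial^a\partial_a$. All statements are linear, so we complexify. The
ring $P=\CC[p_1,\dots,p_n]$ acts on $V$ by $p_a=\partial_a$, and on tensor
products by the Leibniz rule. Let $\fm=(p_1,\dots,p_n)$, and let
$Q\subset\mathbb P^{n-1}$ be the quadric of null directions.

The polarizations of a plane wave along a null line $\ell$ are tensors of
$\ell^\perp/\ell$. Their duals form a homogeneous vector bundle $\Pi$ on $Q$.
Boosts along $\ell$ act trivially on its fibre. The irreducible summands of
$\Pi$ have $SO(n-2)$ highest weights $\lambda$ with $|\lambda_1|\le2$, where
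$\lambda_1=0$ for $n=3$. We apply the Borel-Weil-Bott theorem \cite{bott} to
the summand $\lambda$ of $\Pi(e)=\Pi\otimes\mathcal O(e)$. For
$e\ge|\lambda_1|$ its only cohomology is $H^0$, the irreducible representation
of highest weight $(e,\lambda)$. For $e=|\lambda_1|-1$ it has no cohomology.
These cases cover all $e\ge1$ and reproduce the list (\ref{letters}).
Evaluation on plane waves is nonzero on each irreducible letter, so
\begin{equation}\label{bwb}
V=\bigoplus_{e\ge1}H^0(Q,\Pi(e)),\qquad
H^i(Q,\Pi(e))=0\quad(i\ge1,\ e\ge1).
\end{equation}
In particular, an element of $V^{\otimes k}$ is a section of a vector bundle
over the variety of $k$ nonzero null momenta. This variety is irreducible for
$n\ge3$. The operator $\Box$ multiplies by the square of the total momentum,
which is not identically zero if $k\ge2$. Therefore
\begin{equation}\label{box}
\Box\ \text{is injective on}\ V^{\otimes k}\ \text{for}\ k\ge2 .
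\end{equation}

\begin{lemma}\label{poincare}
Let $\omega$ be a closed $j$-form with coefficients of weight $m>j$ in
$\Sym^kV$. If $j\le n-2$, then $\omega$ is exact, which means zero for $j=0$.
If $j\le n-1$ and $\omega$ is Lorentz invariant, then it has a Lorentz
invariant primitive.
\end{lemma}

\begin{proof}
We first study the modules $T^b=\Ext^b_P(V,P)$, $0\le b\le n$. The local
cohomology modules $H^0_\fm(V)$ and $H^1_\fm(V)$ are the kernel and cokernel of
$V\to\bigoplus_{e\in\mathbb Z}H^0(Q,\Pi(e))$. For $i\ge2$ we have
$H^i_\fm(V)_e=H^{i-1}(Q,\Pi(e))$. Graded local duality states that $(T^b)_t$ is
dual to $H^{n-b}_\fm(V)_{-t-n}$. For these facts see \cite{eisenbud}. By
(\ref{bwb}), $H^0_\fm(V)=0$ and every $H^i_\fm(V)$ vanishes in positive
degrees. Hence
\begin{equation}\label{ext}
T^n=0,\qquad (T^b)_t=0\quad\text{for }t<-n .
\end{equation}
Away from $p=0$, the module $V$ is locally free over the hypersurface $p^2=0$,
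so it has projective dimension at most one there. Thus $T^b$ is finite
dimensional for $b\ge2$, and the sheaf associated with $T^1$ is $\Pi^*(2)$.

For a graded $P$-module $W$, let $\sH^j(W)$ be the cohomology of $d$ on
$W$-valued forms. Grade it by $s=(\text{weight})-j$. The Koszul resolution of
$\CC$ gives $\sH^j(W)_s=\Ext_P^j(\CC,W)_s$. We claim that
\begin{equation}\label{good}
\sH^j(W)_s=0\qquad(j\le n-2,\ s>0)
\end{equation}
for $W=V^{\otimes k}$. This is clear for $W=\CC$. We assume it for $W$ and
prove it for $V\otimes W$.

Take a finite, graded, Lorentz equivariant free resolution $F_\bullet$ of $V$.
Each $F_i\otimes W$ is again a free module. Its $d$-cohomology therefore lies
in form degree $n$, where it is the quotient by the total momentum. This
quotient is $F_i\otimes_PW$, once the sign of $p$ on $W$ is reversed by the map
$(-1)^{\text{weight}}$. It follows that
\begin{equation}\label{tor}
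\sH^{n-i}(V\otimes W)_s=\Tor_i^P(V,W)_{s+n}.
\end{equation}
Since $F_\bullet\otimes_PW=\Hom_P(F_\bullet^*,W)$, there is a spectral sequence
\begin{equation}\label{spectral}
\Ext_P^a(T^b,W)\ \Longrightarrow\ \Tor^P_{b-a}(V,W).
\end{equation}
For $b\ge2$, (\ref{ext}) shows that $T^b$ has a finite filtration by copies of
$\CC$ placed in degrees $t\ge-n$. Such a copy contributes $\sH^a(W)_{s+n+t}$ in
degree $s+n$, and $s+n+t\ge s$. By the assumption on $W$,
\begin{equation}\label{vanish}
\Ext_P^a(T^b,W)_{s+n}=0\qquad(b\ge2,\ a\le n-2,\ s>0).
\end{equation}
If $i=b-a\ge2$, every term of (\ref{spectral}) is of this kind. This proves
(\ref{good}). The first assertion follows because $\Sym^kV$ is a direct summand
of $V^{\otimes k}$.

Now let $\omega$ be invariant with $j=n-1$, so that $m\ge n\ge3$. For $k=1$
there is no such form, since the first row of every diagram in $V_m$ has length
$m$. For $k\ge2$, use (\ref{tor}) with $i=1$ and $W=V^{\otimes(k-1)}$. The
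terms of (\ref{spectral}) with $b\ge2$ vanish by (\ref{vanish}) and $T^n=0$.
Only $\Hom_P(T^1,W)_{m+1}$ remains. For $k\ge3$ it vanishes by (\ref{box}),
because $p^2$ annihilates $T^1$. For $k=2$, since $H^0_\fm(V)=0$, an element is
determined by the induced bundle map $\Pi^*(2)\to\Pi(m+1)$. The boost weights
of the two fibres differ because $m+1\ne2$, so an invariant map is zero. Thus
$\omega$ is exact.

Finally, the spaces of fixed weight are completely reducible Lorentz
representations. An invariant exact form therefore has an invariant primitive.
\end{proof}

The next lemma says that the free theory has no Lorentz covariant symmetries of
positive order other than diffeomorphisms.

\begin{lemma}\label{nosym}
Let $(h,\delta z,\delta f)$ be a covariant variation of $\Psi$ of order
$w\ge1$ with $k$ letters. If it obeys the free Bianchi identities and field
equations, then $\delta z=0$, $\delta f=0$ and
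$h_{ab}=\partial_a\xi_b+\partial_b\xi_a$ for a unique covariant vector $\xi$
with $k$ letters.
\end{lemma}

\begin{proof}
For $k=1$ we inspect (\ref{letters}). There is no scalar in $V$, and no
antisymmetric tensor in $V_{w+1}$. The only symmetric two-tensors are those of
type $(2)$. They have the form $\partial_av_b$ with $v$ a vector in $V_1$.

Let $k\ge2$. The free equations say that $d\,\delta z$ and $\delta f$ are
closed and coclosed, and that the linearized Ricci tensor of $h$ vanishes. So
$\Box$ annihilates $\delta z$, $\delta f$ and, by its Bianchi identity, the
linearized Riemann tensor of $h$. All three vanish by (\ref{box}).

If $h\ne0$, its weight is at least $k\ge2$, so Lemma \ref{poincare} applies
with $j=1$. The one-forms $(\partial_bh_{ac}-\partial_ah_{bc})dx^c$ are closed,
and hence equal $d\sigma_{ab}$ with $\sigma$ antisymmetric. Then
$(h_{ab}+\sigma_{ab})dx^b$ is closed, and hence equals $2\,d\xi_a$. The
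symmetric part of this equation is the claim.

In both cases, $\partial_{(a}\xi_{b)}=0$ implies $\partial_a\partial_b\xi_c=0$,
and so $\xi=0$ by Lemma \ref{poincare} with $j=0$. Thus $\xi$ is unique, and
therefore covariant.
\end{proof}

\section{Spinor Representation to All Orders}

We can now state and prove the result. Put
\[
w_0=\max(3,\,q+1).
\]
In every dimension $3\le n\le9$ we may take $q\le5$. Then $w_0\le6$, and
corrections starting at order $\alpha'^3$ are covered.

\begin{theorem}
Consider consistent corrected theories whose corrections have order at least
$w_0$. Each of them has a redefinition to canonical variables $\hat\Psi$, with
equations $E=\hat\Theta$, such that the following holds. If there is a local
duality from $\mathcal T$ to $\mathcal T'$ with leading term $S\in Pin(d,d)$,
then
\begin{equation}\label{main}
\hat\Theta'=S\cdot\hat\Theta .
\end{equation}
Thus the uncorrected rule (\ref{rule}), applied to the canonical potentials,
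maps the equations of $\mathcal T$ to those of $\mathcal T'$ at every order.
Moreover, on shell the given duality is $\hat\Psi'=S\cdot\hat\Psi$ up to a field
dependent diffeomorphism.
\end{theorem}

Locally, $\hat\Psi$ determines the potentials up to gauge transformations. So
the last statement means that, up to these and the diffeomorphism,
\[
\hat\chi'_{\mu_1\dots\mu_p}=S\,\hat\chi_{\mu_1\dots\mu_p}
\]
holds exactly.

\begin{proof}
\emph{Definition of the canonical form.}
Let $X=(h,\delta\phi,\delta M,a,b,c)$ be an infinitesimal redefinition of order
$w$, polynomial in the letters. By (\ref{redeff}) and (\ref{nabla}),
\begin{equation}\label{L}
\delta_XE=(L+L')X\pmod{I_0}.
\end{equation}
Here $L$ is the operator of the free field equations, built from $\partial_a$.
It preserves the number of letters and does not differentiate the coefficient
functions. The operator $L'$ strictly raises the number of letters. Both
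commute with (\ref{rule}).

At fixed $z$, $w$ and $k$, the map $L$ acts between finite dimensional spaces.
It does not depend on $D_{(0)}$. After we rescale the forms and their equations
by powers of $e^\phi$, it does not depend on $\phi$ either. The group
$Pin(d,d)$ acts transitively on the matrices $M$, with compact stabilizers. In
each orbit of pairs $(M,\text{version})$ choose one point. At that point choose
positive inner products on the source and target of $L$, for each $w$ and $k$,
which are invariant under the stabilizer. Transport them with the group. This
choice is made once, for all theories.

Let $N$ be the orthogonal complement of the image of $L$, and let $L^+$ be the
pseudoinverse, so that $1-LL^+$ projects onto $N$. Both are smooth in $z$,
compatible with the gradings by $w$ and $k$, and invariant under $Pin(d,d)$. We
call a theory \emph{canonical} if $\Theta_w=0$ for $w<w_0$ and every
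$\Theta_{w,k}$ lies in $N$. The rule (\ref{rule}) maps canonical theories to
canonical theories.

\medskip\noindent\emph{Existence.}
Define
\begin{equation}\label{K}
K=L^+(1+L'L^+)^{-1}=L^+\sum_{i\ge0}(-L'L^+)^i .
\end{equation}
The sum is finite at each order, because $L'$ raises the number of letters.
Suppose that the corrections of order less than $w$ are already canonical, with
$w\ge w_0$. Redefine the fields by $-X$, where $X=K\Theta_w$. By (\ref{L}) the
lower orders are unchanged, and $\Theta_w$ is replaced by
\[
\Theta_w-(L+L')K\Theta_w=(1-LL^+)(1+L'L^+)^{-1}\Theta_w\in N .
\]
Repeat this for $w=w_0,w_0+1,\dots$. Only finitely many steps affect a given
order, so their composition is a redefinition. It defines $\hat\Psi$, without
reference to any duality.

\medskip\noindent\emph{Dualities between canonical theories.}
Write the given duality in the canonical variables of both theories, and
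compose it with the uncorrected $S^{-1}$. We obtain a local duality
$\Psi'=\Psi+\Delta$ between two canonical theories, whose corrections we call
$\Theta$ and $\Theta'$. We must show that $\Theta=\Theta'$ and that the duality
is a diffeomorphism.

Reduce $\Delta$ modulo $I$ to a series in the letters. If it is nonzero, let
$w$ be its lowest order. Both $E(\Psi')-\Theta'(\Psi')$ and
$E(\Psi)-\Theta(\Psi)$ lie in $I$. Their difference is
\[
\Theta-\Theta'+\delta_{\Delta_w}E+(\text{terms of order greater than }w).
\]
Consistency and the independence of the letters give $\Theta'_v=\Theta_v$ for
$v<w$, and then
\begin{equation}\label{first}
\delta_{\Delta_w}E=\Theta'_w-\Theta_w\pmod{I_0}.
\end{equation}
In the same way, the variation of the Bianchi identities (\ref{bianchi}) under
$\Delta_w$ vanishes modulo $I_0$.

Let $\Delta_{w,k}=(h,\delta z,\delta f)$ be the part of $\Delta_w$ with the
fewest letters. Take the terms with $k$ letters in these equations. They say
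that $\delta f$ is closed in the sense of Section 3, and that the free field
equations evaluated on $\Delta_{w,k}$ give
\[
Y=\Theta'_{w,k}-\Theta_{w,k}\in N .
\]
We claim that $Y=0$. For $w<w_0$ this holds by definition. Let $w\ge w_0$. Each
form in $\delta f$ has weight $w+1$, and its degree $j$ satisfies $j\le n-1$
and $j\le w_0<w+1$. By Lemma \ref{poincare}, at each $z$ we have
$\delta f=(da,db,dc)$ with covariant $a$, $b$, $c$. Together with $h$ and
$\delta z$, these form an $X$ with $LX=Y$. So $Y$ lies both in the image of $L$
and in its complement $N$. Hence $Y=0$.

Lemma \ref{nosym} now gives $\delta z=\delta f=0$ and
$h_{ab}=2\partial_{(a}\xi_{b)}$. The vector $\xi$ is a fixed linear function of
$h$ in any local frame for the letters, so it is smooth in $z$. Replace $\Psi'$
by $\exp(-\mathcal L_\xi)\Psi'$, where $\mathcal L_\xi$ is the Lie derivative.
This is again a local duality between the same theories. The replacement
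cancels $\Delta_{w,k}$, and its other terms of order $w$ have more than $k$
letters.

The number of letters in $\Delta_w$ is at most $w+1$. So finitely many such
steps remove $\Delta_w$, and we proceed to the next order. The diffeomorphisms
compose to a formal diffeomorphism which removes $\Delta$ entirely. The
equality $\Theta'_v=\Theta_v$ then holds for every $v$.
\end{proof}

Taking $S=1$ shows that $\hat\Theta$ does not depend on the variables in which
the theory was first written. The theorem also shows that a local duality is
determined by its leading term. Corrected dualities therefore obey the group
law automatically, on shell and up to gauge transformations and diffeomorphisms.

\section{Examples}

\paragraph{The continuous group from one reflection.}
Take consistent reductions of local tree level IIA and IIB equations, invariant
under $D\to-D$. Reflections of the torus define the other two versions.
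Constant shifts of $B_{mn}$ act by (\ref{rule}) without corrections. So do
linear changes of the $y^m$, when combined with the tree level scaling
$\Phi\to\Phi+\kappa$, $D\to e^{-\kappa}D$ of the ten dimensional fields that
keeps $\phi$ fixed.

Suppose that Buscher's transformation on one circle is realized by some local
duality. The elements $S$ which preserve the collection of four canonical
corrections form a group. By the theorem, it contains both lifts of all the
transformations just listed, and these generate $O(d,d,R)$ \cite{gpr}. Hence
all of $Pin(d,d)$ acts on the canonical variables by (\ref{rule}), to all orders
in $\alpha'$.

If loop or instanton terms leave only $O(d,d,Z)$, the theorem applies to each
element of its double cover in the same way.

\paragraph{The first correction in other variables.}
Suppose that the corrections start at order $\alpha'^3$, and take $q\le5$. To
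this order the canonical variables are obtained from the original ones by the
redefinition $-K\Theta_6$. The operator $K$ commutes with $S$. So in the
original variables the duality is the rule (\ref{rule}) followed by the
redefinition
\begin{equation}
X=K\,(\Theta'_6-S\cdot\Theta_6)+(\text{higher orders}),
\end{equation}
up to gauge transformations and diffeomorphisms. In particular
$D'=SD+(S\cdot U)\,c+\dots$, where $c$ is the RR component of $X$. Thus the
correction to the rule is computed from the field equations by the finite sum
(\ref{K}).

\paragraph{Solution generating boosts.}
The theorem also holds, for $S$ connected to the identity, when one of the
$y^m$ is timelike. Section 3 was carried out over $\CC$ and is unchanged.
Compactness was used only to choose invariant complements to the kernel and
image of $L$. The stabilizer now covers a subgroup of finite index in
$O(d-1,1)\times O(d-1,1)$. Its tensor and spinor representations are completely
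reducible, so invariant complements still exist. The rest of the proof is local
in $z$.

For instance, the opposite left and right boosts used in \cite{sen,gong}
correspond to $S=\exp[-\alpha(dy^0\wedge dy^1\wedge{}+\iota_1\iota_0)]$. If they
are dualities of the corrected theory, then to all orders
\begin{equation}
\begin{split}
\hat D'_{\mu\dots\nu}&=\hat D_{\mu\dots\nu}\cosh\alpha
-\hat D_{\mu\dots\nu01}\sinh\alpha,\\
\hat D'_{\mu\dots\nu01}&=\hat D_{\mu\dots\nu01}\cosh\alpha
-\hat D_{\mu\dots\nu}\sinh\alpha,
\end{split}
\end{equation}
while $\hat D_{\mu\dots\nu0}$ and $\hat D_{\mu\dots\nu1}$ are unchanged.

\paragraph{A deformation that cannot be removed.}
The bound on the order cannot be dropped. Take $n=5$ and $q=3$, so that
$w_0=4$. Let $\epsilon$ be a constant spinor of the same chirality as
$\cG_{(4)}$, and let $X_4=\tr R\wedge R$. Define a corrected theory by replacing
$\cG_{(4)}$ with $\cG_{(4)}-X_4\,\epsilon$ in $E$. This substitution is
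invertible and preserves (\ref{bianchi}), so the theory is consistent. Its
corrections start at order $3=w_0-1$. For $S$ connected to the identity it has
the local duality
\begin{equation}\label{gs}
\cG'_{(4)}=S\cG_{(4)}+X_4\,(\epsilon-S\epsilon),
\end{equation}
with the other fields transformed by (\ref{rule}).

Take a Ricci flat metric with $X_4\ne0$, such as the product of time with the
Eguchi-Hanson space. Take constant scalars, and let $\cG_{(4)}=X_4\,\epsilon$ be
the only nonzero field strength. This is a solution, and its dual has the same
$\cG_{(4)}$.

The Weyl tensor and its first derivative contain no antisymmetric tensor. So on
both solutions every covariant form of positive weight contains at least four
derivatives of the metric. By (\ref{redeff}), a redefinition changes $\cG_{(4)}$
only by terms with at least five. The same is true of a field dependent
diffeomorphism. In any variables, therefore, both solutions have
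$\cG_{(4)}=X_4\,\epsilon$ at four derivatives. If $S\epsilon\ne\epsilon$, no
redefinition turns (\ref{gs}) into the spinor law. This is an RR analogue of
the mechanism of \cite{ehs}, and it shows that $w_0$ is sharp in this case.

\section{Discussion}

The spinor law is exact for two reasons. Lorentz covariance leaves the free
theory with no symmetries of positive order except diffeomorphisms. Also, a
closed form with more derivatives than its degree has a gauge invariant
primitive, in the range of Lemma \ref{poincare}. Green-Schwarz deformations come
from closed forms without such a primitive, so they are confined to low orders.
The type II corrections start above those orders.

The theorem concerns local field equations. That string theory has the duality
is a physical input, and nonlocal terms from massless loops are not included.
The redefinition is made after the reduction. We do not claim that it lifts to
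ten dimensions, so there is no conflict with \cite{hkw}.

We have not treated a Romans mass, constant internal fluxes, or $d=8,9$. In
these cases there are letters annihilated by all $\partial_a$, and
(\ref{box}) fails. In particular, the cosmological reduction of \cite{hz} is
outside our result. On the other hand, Section 3 does not refer to $O(d,d)$ at
all. We therefore expect the same construction to work for S-duality and
U-duality.

\end{document}
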